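\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OP}{\mathcal{O}_{\PP}}
\newcommand{\op}[1]{\|#1\|_{\mathcal L}}

\begin{document}

\title{A short proof of the invariance principle for the slope distance in functional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the functional linear model $Y=SX+\varepsilon$ with dependent observations. Kutta, Dierickx and Dette showed that the spectral cut-off estimator of the squared Hilbert--Schmidt distance between $S$ and a given operator $S_0$ satisfies a weak invariance principle with rate $1/\sqrt N$. Their argument linearizes a growing number of empirical eigenfunctions. We give a short proof in which no empirical eigenfunction is compared with its population counterpart. By Pythagoras' theorem, the error of the empirical projection enters the statistic only through a square, and one elementary operator lemma bounds all remainders. The proof needs no eigengaps and allows less smooth slopes. It also shows that two of the three terms in the original formula for the long-run variance are zero.
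\end{abstract}

\section{Introduction}\label{sec1}

When observations are curves recorded over time, a basic description of the relation between two series is the functional linear model
\begin{equation}\label{model}
Y_n=SX_n+\varepsilon_n,\qquad n=1,\dots,N,
\end{equation}
whose slope $S$ is a Hilbert--Schmidt operator between two Hilbert spaces. To estimate $S$ one must invert the compact covariance operator $\Gamma$ of the regressors, and this calls for regularization. The spectral cut-off estimator $\hat S_N$ inverts the empirical covariance on its $k$ leading principal components. It converges more slowly than $1/\sqrt N$ \citep{hall2007}, and its error has no non-degenerate weak limit in the norm topology \citep{cardot2007,crambes2013}.

\citet{kutta2022} discovered that the distance $\|S-S_0\|^2$ to a given operator $S_0$ can nevertheless be estimated at the parametric rate. Their main theorem is a weak invariance principle for the sequential plug-in estimator. Together with the self-normalization of \citet{dette2020}, it yields pivotal tests for hypotheses of the form $\|S-S_0\|^2\le\Delta$. The proof rests on the \emph{smoothness shift}, which transfers a power of $\Gamma$ from $S-S_0$ to the estimation error. Most of its length goes into linearizing the empirical projection. Each of the $k$ empirical eigenfunctions is expanded in the eigenbasis of $\Gamma$, and the resulting multiple sums are controlled by means of eigengaps (Lemmas A.3 and A.5--A.7 there). Throughout, numbering and comparisons refer to the arXiv version of that paper, where the main result is Theorem 3.5. We know of no other proof of it. \citet{dette2024} obtain a related invariance principle, but for a reproducing kernel estimator and under different assumptions.

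In this paper we show that the linearization of the projection can be omitted. For every orthogonal projection $P$,
\begin{equation}\label{pyth}
\|(S-S_0)P\|^2=\|S-S_0\|^2-\|(S-S_0)(\Id-P)\|^2 .
\end{equation}
The last term is a square, so a bound of order $o_\PP(N^{-1/4})$ on $\|(S-S_0)(\Id-P)\|$ makes it negligible. The proof then reduces to an exact decomposition of the statistic, one deterministic lemma, and classical facts on $\phi$-mixing sums. We obtain the full theorem, under weaker assumptions and with a simpler expression for the same variance.

Several ingredients are borrowed. We keep the smoothness shift of \citet{kutta2022} for the leading term. Weighting the noise by a power of the ridge inverse $(\Gamma+\lambda)^{-1}$ is standard in learning theory \citep{caponnetto2007}. Risk bounds for spectral cut-off without eigengaps are also known there, for independent data \citep{bauer2007,dicker2017,blanchard2018,hucker2022}. Parts i) and iii) of Lemma~\ref{lem_det} are estimates of this type, and the absorption step in its proof is in the spirit of \citet{davis1970}. Partial sums are treated by the martingale approximation of \citet{gordin1969}. Our contribution is the observation that, because of \eqref{pyth}, such first-order norm bounds already give the limit distribution.

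Section~\ref{sec2} fixes the notation and defines the estimator. Section~\ref{sec3} contains the assumptions, the invariance principle and its pivotal version. The proof is given in Appendix~\ref{appA}, and Appendix~\ref{appB} supplies the facts on mixing sequences.

\section{The slope estimator}\label{sec2}

\subsection{Notation for operators}

Let $H_1,H_2$ be separable real Hilbert spaces. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of any Hilbert space. For operators these symbols denote the Hilbert--Schmidt norm and inner product, while $\op{\cdot}$ is the operator norm. The outer product is $(g\otimes f)h=\langle f,h\rangle g$, and $\Gamma+\lambda$ abbreviates $\Gamma+\lambda\,\Id$. For Hilbert--Schmidt operators $A,A'$ and bounded $B$ we use
\[
\|AB\|\le\|A\|\,\op{B},\qquad \langle AB,A'\rangle=\langle A,A'B^*\rangle,\qquad \langle g\otimes f,A\rangle=\langle g,Af\rangle .
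\]
The only result needed from perturbation theory is Weyl's inequality: the $j$th largest eigenvalues of two compact, self-adjoint, positive semi-definite operators $B,B'$ differ by at most $\op{B-B'}$ \citep[Lemma 2.2]{horvath2012}.

\subsection{The model and the sequential estimator}

In model \eqref{model} let $\{(X_n,\varepsilon_n)\}_{n\in\Z}$ be a centered, strictly stationary sequence in $H_1\times H_2$. Let $S,S_0:H_1\to H_2$ be Hilbert--Schmidt operators, and write
\[
\Gamma=\E\, X_0\otimes X_0=\sum_{j\ge1}\lambda_j\,e_j\otimes e_j,\qquad \lambda_1\ge\lambda_2\ge\dots>0,\qquad \Pi_k=\sum_{j\le k}e_j\otimes e_j .
\]
For $\xi\in(0,1]$ let $\hat\lambda_j[\xi]$ be the eigenvalues, in non-increasing order, of $\hat\Gamma_N[\xi]=N^{-1}\sum_{n\le\lfloor\xi N\rfloor}X_n\otimes X_n$. Let $\hat e_j[\xi]$ be corresponding orthonormal eigenfunctions, with ties resolved in any measurable way. For a regularization parameter $k=k(N)$ put
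\[
\hat\Pi_k[\xi]=\sum_{j\le k}\hat e_j[\xi]\otimes\hat e_j[\xi],\qquad
\hat\Gamma_k^\dagger[\xi]=\sum_{j\le k}\frac{\hat e_j[\xi]\otimes\hat e_j[\xi]}{\hat\lambda_j[\xi]} .
\]
The sequential estimators of $S$ and of $\|S-S_0\|^2$ are
\[
\hat S_N[\xi]=\frac1N\sum_{n=1}^{\lfloor\xi N\rfloor}(Y_n\otimes X_n)\,\hat\Gamma_k^\dagger[\xi],\qquad
\hat M_N[\xi]=\big\|\hat S_N[\xi]-S_0\hat\Pi_k[\xi]\big\|^2 .
\]
If $\hat\lambda_k[\xi]=0$ they may be defined arbitrarily. The proof shows that, with probability tending to one, this happens for no $\xi$ under consideration.

\section{Inference for the distance between $S$ and $S_0$}\label{sec3}

\subsection{Assumptions}

Let $\FF_n=\sigma((X_j,\varepsilon_j):j\le n)$ and $\FF^n=\sigma((X_j,\varepsilon_j):j\ge n)$. The $\phi$-mixing coefficients are
\[
\phi(h)=\sup\big\{|\PP(F\mid E)-\PP(F)|:\ E\in\FF_0,\ \PP(E)>0,\ F\in\FF^h\big\}.
\]
Restricting $E$ to finite blocks of the past gives the same coefficients. The letter $C$ denotes finite constants that do not depend on $N$, $k$, $j$ or $\xi$.

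\begin{assumption}\label{ass}~
\begin{enumerate}
\item[(1)] \emph{Smoothness:} $S-S_0=Q\Gamma^\beta$ for a Hilbert--Schmidt operator $Q$ and some $\beta>1$.
\item[(2)] \emph{Moments:} $\E\|X_0\|^4<\infty$ and $\E\|\varepsilon_0\|^4<\infty$.
\item[(3)] \emph{Dependence:} $\sum_{h\ge1}\sqrt{\phi(h)}<\infty$.
\item[(4)] \emph{Coefficients:} $\E\langle X_0,e_j\rangle^4\le C\lambda_j^2$ for all $j$.
\item[(5)] \emph{Exogeneity:} $\E\,\varepsilon_0\otimes X_0=0$.
\item[(6)] \emph{Eigenvalues:} $C^{-1}j^{-\gamma}\le\lambda_j\le Cj^{-\gamma}$ for all $j$ and some $\gamma>1$.
\item[(7)] \emph{Regularization:} $k^{\gamma+1}/\sqrt N\to0$ and $k^{2\gamma\beta}/\sqrt N\to\infty$.
\end{enumerate}
\end{assumption}

\begin{rem}\label{rem_ass}
Assumption~\ref{ass} follows from Assumption 3.1 of \citet{kutta2022}. These authors impose (2)--(5), with moments of order $4+\kappa$ and with $\phi(1)<1$ in addition. In place of (1), (6) and (7) they require, for some $\beta\ge0$ and $\gamma,\delta>0$,
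\begin{enumerate}
\item[(1*)] $S=R\Gamma^\beta$ and $S_0=R_0\Gamma^\beta$ with Hilbert--Schmidt operators $R,R_0$;
\item[(6*)] $\lambda_j\le Cj^{-\gamma}$ and $\lambda_j-\lambda_{j+1}\ge C^{-1}j^{-\gamma-1}$ for all $j$;
\item[(7*)] $k^{\gamma+1+\delta}/\sqrt N\to0$ and $k^{\gamma\beta}/\sqrt N\to\infty$.
\end{enumerate}
Summing the gaps in (6*) gives $\lambda_j\ge(C\gamma)^{-1}j^{-\gamma}$, and $\sum_j\lambda_j=\E\|X_0\|^2<\infty$ then forces $\gamma>1$. This is (6). Condition (7*) implies (7) and forces $\beta>1+1/\gamma$, so (1) holds with $Q=R-R_0$.

In contrast, Assumption~\ref{ass} admits multiple eigenvalues, and (7) can be met for every $\beta>1$.
\end{rem}

\subsection{Main result}

Define the real random variables $Z_n$ and their long-run variance by
\begin{equation}\label{tau}
Z_n=2\langle\varepsilon_n,Q\Gamma^{\beta-1}X_n\rangle,\qquad \tau^2=\sum_{h\in\Z}\E\, Z_0Z_h .
\end{equation}
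Weak convergence of processes is understood with respect to the supremum norm. As all limits are continuous, this includes convergence in the Skorokhod topology.

\begin{theo}\label{main}
Let Assumption~\ref{ass} hold and let $I\subset(0,1]$ be a compact interval. Then the series in \eqref{tau} converges absolutely, and
\[
\Big\{\sqrt N\,\xi\,\Big(\big\|\hat S_N[\xi]-S_0\hat\Pi_k[\xi]\big\|^2-\|(S-S_0)\Pi_k\|^2\Big)\Big\}_{\xi\in I}
\ \stackrel{d}{\to}\ \{\tau\BB(\xi)\}_{\xi\in I},
\]
where $\BB$ is a standard Brownian motion. The same holds with the centering $\|S-S_0\|^2$.
\end{theo}

The case $\tau=0$ is included. The long-run variance in \citet{kutta2022} has two further terms, which come from the linearized projection. In Section~\ref{sec_var} we check that they vanish, so the two variances agree. By Remark~\ref{rem_ass}, Theorem~\ref{main} therefore contains their Theorem 3.5 and, for $\xi=1$, their Proposition 3.3. Their extensions to prediction errors and change points are not treated here.

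\subsection{A pivotal statistic}

Self-normalization now works as in \citet{dette2020} and \citet{kutta2022}. Let $I=[a,1]$ with $0<a<1$, let $\nu$ be a probability measure on $I$ with $\nu(\{1\})<1$, and put
\[
\hat\rho_N=\Big\{\int_I\xi^4\big(\hat M_N[\xi]-\hat M_N[1]\big)^2\,d\nu(\xi)\Big\}^{1/2}.
\]
The continuous mapping theorem gives the following consequence of Theorem~\ref{main}.

\begin{cor}
If Assumption~\ref{ass} holds and $\tau>0$, then
\[
\frac{\hat M_N[1]-\|S-S_0\|^2}{\hat\rho_N}\ \stackrel{d}{\to}\
\frac{\BB(1)}{\big\{\int_I\xi^2(\BB(\xi)-\xi\BB(1))^2\,d\nu(\xi)\big\}^{1/2}} .
\]
\end{cor}

\appendix

\section{Proofs}\label{appA}

We abbreviate
\[
D=S-S_0,\qquad V=Q\Gamma^{\beta-1},\qquad \lambda=\lambda_k,
\]
so that $D=V\Gamma$. The theorem is proved first, and the operator lemma it uses follows in Section~\ref{sec_det}.

\subsection{Proof of Theorem~\ref{main}}

For $\xi\in I$ let $m=\lfloor\xi N\rfloor$ and
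\[
G=\frac1m\sum_{n=1}^mX_n\otimes X_n,\qquad U=\frac1m\sum_{n=1}^m\varepsilon_n\otimes X_n,\qquad \eta=\op{G-\Gamma}.
\]
Put $P=\hat\Pi_k[\xi]$ and $W=\frac mN\hat\Gamma_k^\dagger[\xi]$. Since $\hat\Gamma_N[\xi]=\frac mNG$, these are the projection on the $k$ leading eigenfunctions of $G$ and the corresponding cut-off inverse of $G$. All stochastic orders below are uniform in $\xi\in I$.

\medskip\noindent
\emph{Step 1: Three averages.} We claim that
\begin{equation}\label{rates}
\eta=\OP(N^{-1/2}),\qquad \|U\|=\OP(N^{-1/2}),\qquad \|U(\Gamma+\lambda)^{-1}\|^2=\OP(k^{\gamma+1}/N).
\end{equation}
The operators $G-\Gamma$, $U$ and $U(\Gamma+\lambda)^{-1}$ are averages of $m$ centered, stationary terms, and $m/N$ stays away from zero. By the maximal inequality in Lemma~\ref{lem_mix}\,i), it is enough to bound the second moment of a single term. For the first two averages this moment is finite by (2). For the third, the Cauchy--Schwarz inequality and (2), (4) give $\E\|\varepsilon_0\|^2\langle X_0,e_j\rangle^2\le C\lambda_j$. Hence, by (6),
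\[
\E\|(\varepsilon_0\otimes X_0)(\Gamma+\lambda)^{-1}\|^2
\le C\sum_{j\ge1}\frac{\lambda_j}{(\lambda_j+\lambda)^2}
\le C\Big(\frac k\lambda+\frac1{\lambda^2}\sum_{j>k}\lambda_j\Big)\le Ck^{\gamma+1}.
\]
This proves \eqref{rates}. In particular $\eta/\lambda=\OP(k^\gamma/\sqrt N)=o_\PP(1)$. We may therefore work on the event that $\eta\le\lambda/2$ for all $\xi\in I$. There $\hat\lambda_k[\xi]>0$ by Weyl's inequality.

\medskip\noindent
\emph{Step 2: An exact decomposition.} By \eqref{model} we have $\hat S_N[\xi]=(SG+U)W=SP+UW$. Since $W$ is self-adjoint and $PW=W$,
\[
\hat M_N[\xi]=\|DP+UW\|^2=\|DP\|^2+2\langle U,DW\rangle+\|UW\|^2 .
\]
Apply \eqref{pyth} to $P$ and to $\Pi_k$, and note that $2\langle U,V\rangle=m^{-1}\sum_{n\le m}Z_n$. This gives
\begin{equation}\label{decomp}
\hat M_N[\xi]-\|D\Pi_k\|^2=\frac1m\sum_{n=1}^mZ_n+\RR,
\end{equation}
where
\[
\RR=\|D(\Id-\Pi_k)\|^2-\|D(\Id-P)\|^2+2\langle U,DW-V\rangle+\|UW\|^2 .
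\]

\medskip\noindent
\emph{Step 3: The remainder.} The first term of $\RR$ is at most $\|Q\|^2\lambda^{2\beta}$. Lemma~\ref{lem_det} bounds the other three. With \eqref{rates} and (6) we obtain
\begin{align*}
|\RR|&\le C\Big\{(\lambda^\beta+\eta)^2+\|U\|\,\frac{\lambda^\beta+\eta}{\lambda}+\|U(\Gamma+\lambda)^{-1}\|^2\Big\}\\
&=\OP\Big(k^{-2\gamma\beta}+\frac{k^{-\gamma(\beta-1)}}{\sqrt N}+\frac{k^{\gamma+1}}N\Big).
\end{align*}
This is $o_\PP(N^{-1/2})$ by (7), because $\beta>1$ and $k\to\infty$.

\medskip\noindent
\emph{Step 4: The limit.} Multiplying \eqref{decomp} by $\sqrt N\xi$ yields
\[
\sqrt N\xi\big(\hat M_N[\xi]-\|D\Pi_k\|^2\big)=\frac{\xi N}{\lfloor\xi N\rfloor}\cdot\frac1{\sqrt N}\sum_{n=1}^{\lfloor\xi N\rfloor}Z_n+o_\PP(1).
\]
The first factor on the right tends to $1$ uniformly on $I$. The $Z_n$ are centered by (5) and square integrable by (2), so Lemma~\ref{lem_mix}\,ii) gives the assertion. The two centerings differ by $\|D(\Id-\Pi_k)\|^2\le\|Q\|^2\lambda^{2\beta}=o(N^{-1/2})$. \qed

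\subsection{Bounds for the remainder}\label{sec_det}

\begin{lem}\label{lem_det}
Let $G$ be compact, self-adjoint and positive semi-definite, with $\eta=\op{G-\Gamma}\le\lambda/2$. Let $P$ be the projection on $k$ leading eigenfunctions of $G$, and let $W$ be the corresponding cut-off inverse. Then, with $C$ depending only on $\beta$, $\lambda_1$ and $\|Q\|$,
\begin{enumerate}
\item[i)] $\|D(\Id-P)\|\le C(\lambda^\beta+\eta)$,
\item[ii)] $\|DW-V\|\le C(\lambda^\beta+\eta)/\lambda$,
\item[iii)] $\|UW\|\le4\|U(\Gamma+\lambda)^{-1}\|$ for every Hilbert--Schmidt operator $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A=G-\Gamma$ and $T=\Id-P$. By Weyl's inequality, the $k$th eigenvalue of $G$ lies in $[\lambda/2,3\lambda/2]$. Hence $\op{W}\le2/\lambda$ and $\op{GT}\le3\lambda/2$. Since $GW=P$ and $GT=TGT$,
\begin{equation}\label{ident}
\Gamma T=T(GT)-AT,\qquad \Gamma W=P-AW .
\end{equation}

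i) Let $u=\op{\Gamma^\beta T}$, $v=\op{\Gamma^{\beta-1}T}$ and $t=3\lambda$. Then
\[
u\le\tfrac12tv+\lambda_1^{\beta-1}\eta\qquad\text{and}\qquad tv\le t^\beta+u .
\]
The first inequality follows on multiplying the first identity in \eqref{ident} by $\Gamma^{\beta-1}$ from the left. For the second, note that $tx^{\beta-1}\le t^\beta+x^\beta$ for all $x\ge0$. Thus $t\|\Gamma^{\beta-1}f\|\le\|(t^\beta+\Gamma^\beta)f\|\le t^\beta\|f\|+\|\Gamma^\beta f\|$ for all $f\in H_1$, and we take $f=Tg$ with $\|g\|\le1$. Inserting the second inequality into the first gives
\[
u\le t^\beta+2\lambda_1^{\beta-1}\eta,\qquad\text{and then}\qquad v\le C(\lambda^\beta+\eta)/\lambda .
\]
As $\|DT\|\le\|Q\|u$, this proves i).

ii) By \eqref{ident}, $DW-V=V(\Gamma W-\Id)=-VT-VAW$. The norm of this operator is at most $\|Q\|v+2\|V\|\eta/\lambda$.

iii) By \eqref{ident}, $(\Gamma+\lambda)W=P+(\lambda-A)W$, which has operator norm at most $1+\frac{3\lambda}2\cdot\frac2\lambda=4$. Now write $UW=U(\Gamma+\lambda)^{-1}\cdot(\Gamma+\lambda)W$.
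\end{proof}

\subsection{The two formulas for the long-run variance}\label{sec_var}

This section only serves to match \eqref{tau} with the original statement, so we assume (1*), (6*) and (7*). In our notation, the variance in Proposition 3.3 and Theorem 3.5 of \citet{kutta2022} is
\[
\sum_{h\in\Z}\E\big[4\ell_0\ell_h+4\ell_0Z_h+Z_0Z_h\big],\qquad \ell_h=\langle Q\,L(X_h\otimes X_h-\Gamma),Q\rangle .
\]
According to their Definition A.4, $L(F)=K+K^*$ with
\[
K=\sum_{i\ge1}\sum_{q\ne i}c_{iq}\langle F,e_i\otimes e_q\rangle\,e_q\otimes e_i,\qquad c_{iq}=\frac{\lambda_i^\beta\lambda_q^\beta}{\lambda_i-\lambda_q}.
\]
For $i<q$ we have $|c_{iq}|=|c_{qi}|\le\lambda_i^{2\beta}/(\lambda_i-\lambda_{i+1})\le Ci^{\gamma+1-2\gamma\beta}\le C$, so the series converges in Hilbert--Schmidt norm. If $F$ is self-adjoint, then $\langle F,e_i\otimes e_q\rangle$ is symmetric in $(i,q)$, while $c_{iq}$ is antisymmetric. Hence $K^*=-K$ and $L(F)=0$. It follows that $\ell_h=0$ for all $h$, and the variance equals \eqref{tau}.

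\section{Partial sums of mixing sequences}\label{appB}

The next lemma is classical, and we include Gordin's argument for completeness. Besides Doob's $L^2$-inequality it uses two textbook results. Here $\|\cdot\|_2$ denotes the norm of $L^2(\PP)$.

\begin{enumerate}
\item[(a)] If $y\in L^2(\FF_0)$ and $y'\in L^2(\FF^h)$ are real, then $|\mathrm{Cov}(y,y')|\le2\sqrt{\phi(h)}\,\|y\|_2\|y'\|_2$ \citep[Section 20, Lemma 1]{billingsley1968}.
\item[(b)] If $\{d_n\}$ is a stationary, ergodic sequence of real, square integrable martingale differences, then $\{N^{-1/2}\sum_{n\le\lfloor\xi N\rfloor}d_n\}_{\xi\in[0,1]}\stackrel d\to\|d_0\|_2\,\BB$ \citep[Theorem 23.1]{billingsley1968}. The case $\|d_0\|_2=0$ is trivial.
\end{enumerate}

\begin{lem}\label{lem_mix}
Suppose that Assumption~\ref{ass}(3) holds. Let $\zeta_n=f(X_n,\varepsilon_n)$ be centered and square integrable, with values in a separable Hilbert space, and put $s_m=\sum_{n=1}^m\zeta_n$.
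\begin{enumerate}
\item[i)] $\E\max_{m\le N}\|s_m\|^2\le C_\phi N\,\E\|\zeta_0\|^2$, where $C_\phi$ depends only on $\sum_h\sqrt{\phi(h)}$.
\item[ii)] If the $\zeta_n$ are real, then $\sigma^2=\sum_{h\in\Z}\E\zeta_0\zeta_h$ converges absolutely and $\{N^{-1/2}s_{\lfloor\xi N\rfloor}\}_{\xi\in[0,1]}\stackrel d\to\sigma\BB$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat real $\zeta_n$, since i) can be summed over the coordinates in an orthonormal basis. Applying (a) with $y=\E[\zeta_h|\FF_0]$ and $y'=\zeta_h$ gives $\|\E[\zeta_h|\FF_0]\|_2\le2\sqrt{\phi(h)}\|\zeta_0\|_2$. Therefore
\[
r_n=\sum_{h\ge1}\E[\zeta_{n+h}|\FF_n],\qquad d_n=\zeta_n+r_n-r_{n-1}
\]
are stationary sequences whose $L^2$-norms are at most $C\|\zeta_0\|_2$, with $C$ depending only on $\sum_h\sqrt{\phi(h)}$. Moreover, $d_n$ is $\FF_n$-measurable, $\E[d_n|\FF_{n-1}]=0$, and
\begin{equation}\label{gordin}
s_m=\sum_{n=1}^md_n+r_0-r_m .
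\end{equation}
Part i) follows from Doob's inequality and $\E\max_{1\le m\le N}r_m^2\le N\E r_0^2$.

For ii), note that $\PP(\max_{1\le m\le N}|r_m|>\epsilon\sqrt N)\le N\PP(r_0^2>\epsilon^2N)\to0$ for every $\epsilon>0$. Mixing implies ergodicity, so \eqref{gordin} and (b) give convergence to $\|d_0\|_2\BB$. The series for $\sigma^2$ converges absolutely by (a), and \eqref{gordin} shows that $\E d_0^2=\lim_N N^{-1}\E s_N^2=\sigma^2$.
\end{proof}

\end{document}
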